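\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ml}{\mathcal}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the planar Coron problem with supercritical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$-\Delta u=f(u),\quad u>0\quad\text{in }\Om_\e=\Om\setminus\bigcup_{i=1}^mK_i,
\qquad u=0\quad\text{on }\partial\Om_\e,$$
where $\Om\subset\R^2$ is a smooth bounded domain, the $K_i$ are small holes and the fixed nonlinearity $f$ grows faster than the Trudinger--Moser inequality allows. Examples are $\lambda ue^{u^p}$ with any $p>2$, and iterated exponentials. If $f(0)=0$ and $f'(0)<\lambda_1(\Om)$, every sufficiently small hole produces a solution, and $m$ holes of comparable logarithmic size produce at least $2^m-1$ solutions. No symmetry is required, the holes have arbitrary shape, and there are no exceptional exponents or sizes. A similar result holds for Gelfand problems.
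\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent In \cite{Co} Coron discovered that a small hole can restore the solvability of the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}-\Delta u=f(u),\quad u>0&\text{in }\Om\\ u=0&\text{on }\partial\Om,\end{array}\right.
\end{equation}
where $\Om\subset\R^N$ is a smooth bounded domain, in a range of growth where compactness fails.

\medskip\noindent When $N\ge3$ and $f(u)=u^p$ with $p\ge\frac{N+2}{N-2}$, there is no solution in a star-shaped domain. At the critical exponent Coron found a solution in domains with a small hole, and Bahri and Coron \cite{BC} in all domains with nontrivial $\Z_2$-homology. For large $p$ topology alone is not enough, as Passaseo \cite{Pa} showed. A small hole still is: del Pino and Wei \cite{DW} solved \eqref{P} in domains with a small round hole for every supercritical $p$ outside a sequence of resonant exponents.

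\medskip\noindent When $N=2$ the critical growth is $e^{u^2}$. Up to this growth \eqref{P} can be treated variationally, see \cite{Ad,FMR}. The planar version of Coron's theorem at critical growth is due to Struwe \cite{St}. Critical points of the Trudinger--Moser functional on non-contractible domains were later found by Lamm, Robert and Struwe \cite{LRS} and, for every value of the Dirichlet energy, by Malchiodi, Martinazzi and Thizy \cite{MMT}.

\medskip\noindent Beyond the critical growth the energy is no longer defined on $H_0^1$, and most of the theory concerns the disc. It starts with Atkinson and Peletier \cite{AP} and McLeod and McLeod \cite{MM}. Recently Naimen \cite{N1,N2} described radial blow-up as an infinite sequence of bubbles, and Kumagai \cite{Ku} and Kikuchi and Kumagai \cite{KK} studied the bifurcation diagram; see also \cite{CLPZ,DGM} for other recent work. In particular, on the disc the equation $-\Delta u=\lambda ue^{u^p}$ with $p>2$ has no positive solution for small $\lambda$, and supercritical Gelfand problems have only the minimal one, see \cite{Ku}.

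\medskip\noindent This leaves the planar counterpart of the theorem of del Pino and Wei: does a small hole in an arbitrary domain produce a solution for a given supercritical $f$? We have found no earlier result on this question without symmetry. We answer it positively, with no upper bound on the growth and no exclusion of resonances. From now on $N=2$, and we assume that
\begin{equation}\label{f1}
f\in C^1([0,\infty)),\qquad f(0)\ge0,\qquad f'(0)<\lambda_1(\Om),
\end{equation}
where $\lambda_1(\Om)$ is the first Dirichlet eigenvalue. We also assume that $f(t)\to+\infty$ as $t\to+\infty$, that $g=\log f$ is of class $C^2$ with $g'>0$ for large $t$, and that
\begin{equation}\label{f2}
\lim_{t\to+\infty}\frac{g(t)g''(t)}{g'(t)^2}=1-\frac1p\qquad\text{for some }p\in(2,+\infty].
\end{equation}
Conditions of this kind are usual in the radial theory \cite{KK,N2}. The functions $\lambda t^ne^{t^p}$ satisfy \eqref{f2} with exponent $p$, while $\lambda t^ne^{e^t}$ and all higher iterated exponentials satisfy it with $p=+\infty$.

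Let $\xi_1,\dots,\xi_m\in\Om$ be distinct points. A \emph{hole} $K_i$ at $\xi_i$ is the closure of a smooth, bounded, simply connected domain containing $\xi_i$. We measure it by its logarithmic capacity $\e_i$, which satisfies $\frac14\diam K_i\le\e_i\le\diam K_i$ (see \cite[Section 5.3]{Ra}). We set $\Om_\e=\Om\setminus\bigcup_iK_i$ and require, for a fixed $M\ge1$, that
\begin{equation}\label{comp}
|\log\e_i|\le M|\log\e_j|\qquad\text{for all }i,j.
\end{equation}
This is no restriction when $m=1$.

\begin{theorem}\label{main}
Assume \eqref{f1}--\eqref{f2}. Let $u_0\ge0$ be a classical solution of $-\Delta u_0=f(u_0)$ in $\Om$, $u_0=0$ on $\partial\Om$, such that $-\Delta-f'(u_0)$ has trivial kernel in $H_0^1(\Om)$. There exists $\e_0>0$ such that \eqref{P} has a solution $u_\e$ in $\Om_\e$ for all holes satisfying \eqref{comp} and $\max_i\e_i\le\e_0$. As $\max_i\e_i\to0$, we have $u_\e-u_0\to0$ uniformly away from $\xi_1,\dots,\xi_m$, while $u_\e$ blows up at each $\xi_i$: for small fixed $r_0>0$,
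\begin{equation}\label{rate}
\frac{1}{|\log\e_i|}\log f\Big(\sup_{B(\xi_i,r_0)\setminus K_i}u_\e\Big)\to1-\frac1{p-1}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{f2}, and let the holes satisfy \eqref{comp} and be small enough.
\begin{itemize}
\item[(i)] If \eqref{f1} holds and $f(0)=0$, then \eqref{P} has at least $2^m-1$ solutions in $\Om_\e$.
\item[(ii)] Let $f\in C^1([0,\infty))$ be positive, nondecreasing and convex. Fix $0<\lambda<\lambda^*$, where $\lambda^*$ is the supremum of those $\lambda$ for which \eqref{P} with nonlinearity $\lambda f$ is solvable in $\Om$. Then \eqref{P} with nonlinearity $\lambda f$ has at least $2^m$ solutions in $\Om_\e$.
\end{itemize}
\end{corollary}

\medskip\noindent The idea of the construction comes from the work of Esposito, Figueroa and Pistoia \cite{EFP} on mean field equations in pierced domains, which builds on Ould Ahmedou and Pistoia \cite{OP}. They use the fact that a hole of radius $\e$ acts as a singular source. It can support the singular Liouville bubble with density
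\begin{equation}\label{bubble}
\frac{2\alpha^2\delta^\alpha|x-\xi|^{\alpha-2}}{(\delta^\alpha+|x-\xi|^\alpha)^2},\qquad\alpha>2,
\end{equation}
provided that $\delta^\alpha$ is of order $\e^{(\alpha-2)/2}$. In \cite{EFP} the exponents $\alpha$ come from the prescribed masses, the radii are chosen accordingly, and the resonant values $\alpha\in2\mathbb N$ are excluded.

Here there is no mass parameter. Near a large height $b$ we have $f(u)\approx f(b)e^{g'(b)(u-b)}$, so the bubble \eqref{bubble} is again available, but its exponent is forced by the two boundary conditions. One finds $\alpha\to2(p-1)$, so that $\alpha>2$ corresponds exactly to supercritical growth. Resonance can no longer be avoided. If $p$ is an integer, $\alpha$ converges to a resonant value. If $p=+\infty$, it crosses all large resonant values as the hole shrinks.

In Section \ref{sec2} we choose the parameters and estimate the errors. Near a resonance we replace \eqref{bubble} by a family of non-radial solutions depending on $a\in\R^2$. In Section \ref{sec3} we solve the problem by a degree argument. The key point is Lemma \ref{degree}: the second order term of $g$ breaks the degeneracy of this family because $p>2$. In Section \ref{sec4} we invert the linearized operator with a bound that is polynomial in $\alpha$, as needed when $p=+\infty$.

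\section{The ansatz}\label{sec2}

\noindent We work along a sequence of holes with $L:=\min_i|\log\e_i|\to+\infty$. It is enough to find solutions with the stated asymptotics along a subsequence of any such sequence. We write $X\sim Y$ if $X/Y\to1$, and $X\asymp Y$ if $X/Y$ stays between two positive constants. We extend $f$ by $f(t)=f(0)+f'(0)\arctan t$ for $t<0$, and set
$$V=f'(u_0),\qquad\ml M=-\Delta-V,\qquad\nu=\frac1{p-1}\in[0,1).$$

For Corollary \ref{cor} we allow $\Om$ and $u_0$ to vary along the sequence as well. We only require that the balls $B(\xi_i,2r_0)$ be disjoint and contained in $\Om$ for a fixed $r_0$, and that $\diam\Om$, $\|u_0\|_\infty$ and the norm of the Dirichlet inverse $\ml M^{-1}$ on $L^2(\Om)$ be bounded. The Green function of $-\Delta$ satisfies $0\le G(x,x')\le\frac1{2\pi}\log\frac{\diam\Om}{|x-x'|}$. Together with interior estimates, this gives
\begin{equation}\label{Minv}
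\|\ml M^{-1}h\|_{L^\infty(\Om)}+\sum_i\|\ml M^{-1}h\|_{C^{1/2}(B(\xi_i,r_0))}\le C\|h\|_{L^2(\Om)}.
\end{equation}
Fix $\zeta_i\in C_0^\infty(B(\xi_i,2r_0))$ with $\zeta_i=1$ on $B(\xi_i,r_0)$. Let $\Gamma_i$ solve $\ml M\Gamma_i=2\pi\delta_{\xi_i}$ in $\Om$, $\Gamma_i=0$ on $\partial\Om$. By \eqref{Minv} applied to $\Gamma_i+\zeta_i\log|x-\xi_i|$, the function $H_i=\Gamma_i+\log|x-\xi_i|$ is bounded in the norms on the left of \eqref{Minv}.

\begin{lemma}\label{growth}
As $t\to+\infty$ we have $tg'/g\to p$ and, for $q$ in a bounded set,
\begin{equation}\label{logder}
\frac{d\log t}{d\log g}\to\frac1p,\qquad\frac{d\log g'}{d\log g}\to1-\frac1p,\qquad\frac{d\log((t-q)g')}{d\log g}\to1.
\end{equation}
In particular $t=g^{1/p+o(1)}$ and $g'=g^{1-1/p+o(1)}$. If $g(b)\asymp L$, then uniformly for $|v|\le CL^{9/10}$
\begin{equation}\label{taylor}
E_b(v):=g\Big(b+\frac v{g'(b)}\Big)-g(b)-v=\Big(1-\frac1p+o(1)\Big)\frac{v^2}{2g(b)}.
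\end{equation}
\end{lemma}

\begin{proof}
By \eqref{f2} we have $(g/g')'\to1/p$, hence $g/(tg')\to1/p$, and \eqref{logder} follows. On the interval where $|g(t)-g(b)|\le L^{19/20}$ we get $g(t)\sim g(b)$ and $g'(t)\sim g'(b)$. This interval therefore contains all $t$ with $g'(b)|t-b|\le CL^{9/10}$. On it $g''(t)/g'(b)^2=(1-1/p+o(1))/g(b)$, and Taylor's formula gives \eqref{taylor}.
\end{proof}

Most objects below are attached to one hole. We omit the index $i$ when a single hole is involved, and write $r=|x-\xi|$ and $q=u_0(\xi)$. The bubble will have exponent $\alpha=2k$, height $b$ and radius $e^{-s}$, where
\begin{equation}\label{sdef}
s=s(b)=\frac12\log\frac{g'(b)f(b)}{k^2}.
\end{equation}

\begin{lemma}\label{choice}
There exist $k>1$, $b_*$ and $d_*$ such that, with $s_*=s(b_*)$,
\begin{equation}\label{star}
b_*g'(b_*)=2(k-1)(|\log\e|-s_*),\qquad(b_*-q)g'(b_*)=2(k+1)s_*(1+d_*),
\end{equation}
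\begin{equation}\label{sizes}
1/k\to\nu,\qquad k=L^{o(1)},\qquad2s_*\sim g(b_*)\sim(1-\nu)|\log\e|.
\end{equation}
Moreover, setting $\eta=|d_*|+1/s_*$, one of the following holds:
\begin{itemize}
\item[(N)] $\dist(k,\Z)\ge L^{-1/4}$ and $\eta=O(L^{-1}\log L)$;
\item[(R)] $k\in\Z$ and $\eta=O(L^{-1/4})$.
\end{itemize}
\end{lemma}

\begin{proof}
Set
$$k_0(b)=\frac{(b-q)g'(b)}{g(b)}-1,\qquad L_0(b)=\frac{g(b)}2+\frac{bg'(b)}{2(k_0(b)-1)}.$$
As $b\to+\infty$, Lemma \ref{growth} gives $1/k_0\to\nu$, $k_0=g^{o(1)}$ and $L_0\sim g/(1-\nu)$. By continuity we can choose $b_0\to+\infty$ with $L_0(b_0)=|\log\e|$. Write $k_0=k_0(b_0)$. Take $k=k_0$ if $\dist(k_0,\Z)\ge L^{-1/4}$, and let $k$ be the nearest integer otherwise.

Put $\varsigma=|k-k_0|+L^{-1}\log L$ and $S(b)=s(b)+bg'(b)/(2k-2)$. When $g(b)\asymp L$ we have $2s(b)=g(b)+O(\log L)$, and the logarithms of $s(b)$, $bg'(b)$, $(b-q)g'(b)$ and $S(b)$ have derivative $1+o(1)$ with respect to $\log g(b)$. Since $S(b_0)=|\log\e|(1+O(\varsigma))$, there is $b_*$ with $S(b_*)=|\log\e|$ and $g(b_*)=g(b_0)(1+O(\varsigma))$. This is the first relation in \eqref{star}. The second one defines $d_*$, and the definition of $k_0$ gives $d_*=O(\varsigma)$.
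\end{proof}

Passing to a subsequence, each hole is always in case (N) or always in case (R), and
\begin{equation}\label{gammas}
\frac{d_*}\eta\to\gamma_1,\qquad\frac1{\eta s_*}\to\gamma_2\ge0,\qquad|\gamma_1|+\gamma_2=1.
\end{equation}
To each hole we attach parameters $(\sigma,d_+,d_-,a)$, with $\sigma,d_\pm\in\R$, $a\in\R^2$ in case (R) and $a=0$ in case (N). The collection $\Pi$ of all parameters ranges in a bounded set independent of $L$, and all estimates are uniform in $\Pi$. We define $b$ by $g(b)=(1+\eta\sigma)g(b_*)$, put $s=s(b)$, and from now on write $g'$ for $g'(b)$. As in the proof of Lemma \ref{choice},
\begin{equation}\label{scal}
s,\ bg'\text{ and }(b-q)g'\text{ equal their values at }b_*\text{ times }1+\eta\sigma+o(\eta).
\end{equation}

We use the conformal coordinates
$$\tau=k(\log r+s),\qquad\theta=k\arg(x-\xi)$$
on the cylinder $\ml C=\R\times(\R/2\pi k\Z)$. The function
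$$w_a=\log\frac2{D_a^2},\qquad D_a=e^y\cosh\tau-a_1\cos\theta-a_2\sin\theta,\qquad y=\frac12\log(1+|a|^2),$$
is well defined on $\ml C$ in both cases and solves $-\Delta w_a=e^{w_a}$. For $a=0$ the density $k^2r^{-2}e^{w_a}$ is \eqref{bubble} with $\alpha=2k$ and $\delta=e^{-s}$. For $a\ne0$ these are Stuart's vortices \cite{Stu}, which correspond to the non-radial solutions in \cite{PT}. We have
$$w_a=-2|\tau|+n_a+O(e^{-|\tau|}),\qquad n_a=\log8-2y,$$
and the expansion can be differentiated for $|\tau|\ge1$. To adjust the slopes at the two ends we use $Y_\pm=-\log(1+e^{\pm2\tau})$. Given a remainder $\psi$ on $\ml C$, we set
\begin{equation}\label{Udef}
w=w_a+\eta(d_+Y_++d_-Y_-)+\psi,\qquad U=b+\frac1{g'}\Big(w-\frac{2\tau}k\Big),
\end{equation}
$$\beta_\pm=\frac{2k(1+\eta d_\pm)\pm2}{g'},\qquad A=b-\beta_+s+\frac{n_a}{g'}.$$
Let $\bar\beta=b_{*,1}/L$. By \eqref{comp} and the two lemmas, for every hole
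\begin{equation}\label{beta}
\beta_\pm\asymp k/g'\asymp\bar\beta,\qquad L^{-1}\le\bar\beta\le L^{-1/2},\qquad1\le g'\le L^2.
\end{equation}
Put
$$\ell=L^{9/10},\qquad\rho=e^{-L^{1/4}},\qquad\tilde\eta=\eta^{1/2}L^{-1/10},$$
so that $\eta=o(\tilde\eta)$ and $\tilde\eta^2=o(\eta)$. The \emph{core} is the annulus $\Sigma=\{|\tau|\le\ell\}$. Its inner radius is $r_-=e^{-s-\ell/k}$, and $\e e^{cL}\le r\le e^{-cL}$ on $\Sigma$ for some $c>0$.

The remainders $\Psi=(\psi_1,\dots,\psi_m,\varphi)$ range in the bounded closed convex subset $\ml X$ of $\prod_iC^1_b(\ml C_i)\times C(\overline\Om)$ defined by
$$\|\psi_i\|_{C^1(\ml C_i)}\le\tilde\eta_i,\qquad\|\varphi\|_\infty\le1,\qquad|\varphi-\varphi(\xi_i)|\le L^{-5}\ \text{ in }B(\xi_i,\rho).$$
Since $\psi=o(1)$, we have
\begin{equation}\label{Uexp}
U=b\mp\beta_\pm(\log r+s)+\frac{n_a+o(1)}{g'}\qquad\text{for }\pm\tau\ge\ell.
\end{equation}
The regular part of the solution near $\xi_i$ will be
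$$\phi_i=u_0+\beta_{+,i}H_i+\sum_{j\ne i}\beta_{+,j}\Gamma_j+\bar\beta\varphi.$$
Let $\mu$ be the equilibrium measure of $K$, and define the two mismatches
$$\Theta_+=A-\phi(\xi),\qquad\Theta_-=\int_{\partial K}\big(U+\phi-\phi(\xi)\big)\,d\mu.$$
Let $\chi$ be the bounded harmonic function outside $K$ equal to $\Theta_--(U+\phi-\phi(\xi))$ on $\partial K$. It vanishes at infinity by the definition of $\Theta_-$. Our ansatz is
\begin{equation}\label{ansatz}
u=u_0+\sum_i\beta_{+,i}\Gamma_i+\bar\beta\varphi+\sum_i\zeta_i\Upsilon_i,\qquad\Upsilon=U-A+\beta_+\log r+\chi.
\end{equation}
In $B(\xi,r_0)\setminus K$ it reads
\begin{equation}\label{local}
u=U+\frac\omega{g'}-\Theta_+,\qquad\omega=g'\big(\chi+\phi-\phi(\xi)\big).
\end{equation}
In particular $u=\Theta_--\Theta_+$ on $\partial K$.

Along a further subsequence, $H_i(\xi_i)+\sum_{j\ne i}\beta_{+,j}\Gamma_j(\xi_i)/\beta_{+,i}$ has a limit $\ml H_i$. This limit does not depend on $\Pi$, because $\beta_+\sim2(k+1)/g'(b_*)$. We set
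\begin{equation}\label{gamma0}
\gamma_0=(1+\nu)(\gamma_1-\gamma_2\ml H)+\tfrac12\gamma_2\nu\log8.
\end{equation}

\begin{lemma}\label{expan}
The following hold uniformly for $\Psi\in\ml X$.
\begin{itemize}
\item[(a)] $|\omega|\le L^{-3}$ in $\Sigma$, $\Upsilon=o(\bar\beta)$ for $\tau\ge\ell$, and $\nabla\Upsilon=o(\bar\beta)$ for $r_0\le r\le2r_0$.
\item[(b)] The mismatches satisfy
\begin{align}
\frac{(1+\nu)\Theta_+}{\eta\beta_+s}&=\ml E_++O(|\varphi(\xi)|)+o(1),&\ml E_+&:=\gamma_0-d_+-\gamma_2\nu y,\label{Tp}\\
\frac{\Theta_-}{\eta\beta_-(|\log\e|-s)}&=\ml E_-+o(1),&\ml E_-&:=\frac{2\sigma}{1+\nu}-\frac{d_-}{1-\nu}+\frac{\gamma_2\nu n_a}{2(1+\nu)}.\label{Tm}
\end{align}
\item[(c)] In $B(\xi,\rho)\setminus(K\cup\Sigma)$ we have $u\le b$ and $|f(u)|\le Ce^{-L^{1/4}}(r+r_-)^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In $B(\xi,\rho)$ we have $|\phi-\phi(\xi)|\le Cr^{1/2}+\bar\beta L^{-5}$. Hence $g'|\phi-\phi(\xi)|\le L^{-4}$ there, by \eqref{beta}. Let
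$$\ml G(x)=\int\log|x-x'|\,d\mu(x')+|\log\e|$$
be the Green function of the exterior of $K$ with pole at infinity. It vanishes on $K$, so $\int\log r\,d\mu=-|\log\e|$. Since $K\subset\overline{B(\xi,4\e)}$, it equals $\log r+|\log\e|+O(\e/r)$ for $r\ge8\e$. The bounded harmonic extension of $\log r$ from $\partial K$ is $\log r-\ml G$. Using \eqref{Uexp} on $\partial K$ we obtain
\begin{equation}\label{chi}
\Theta_-=b-\beta_-(|\log\e|-s)+\frac{n_a+o(1)}{g'},\qquad\chi=\beta_-(\ml G-\log r-|\log\e|)+\frac{\chi_1}{g'},
\end{equation}
where $\chi_1=o(1)$ is harmonic and vanishes at infinity. Therefore $|\chi|\le C\bar\beta\e/r$ for $r\ge8\e$, and the bound on $\omega$ follows. For $\tau\ge\ell$ we have $g'(\Upsilon-\chi)=\psi+O(e^{-\tau})$ in $C^1(\ml C)$. As $|\nabla_x|=(k/r)|\nabla_{\tau,\theta}|$, this gives the bounds on $\Upsilon$.

(b) By the definitions and \eqref{chi},
$$\frac{\Theta_+}{\beta_+s}=\frac{(b-q)g'+n_a}{g'\beta_+s}-1-\frac{\ml H+o(1)+O(|\varphi(\xi)|)}s,\qquad
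\frac{\Theta_-}{\beta_-(|\log\e|-s)}=\frac{bg'+n_a+o(1)}{g'\beta_-(|\log\e|-s)}-1.$$
From \eqref{sizes} and \eqref{scal} we get
$$g'\beta_\pm=2(k\pm1)\Big(1+\frac{\eta d_\pm}{1\pm\nu}+o(\eta)\Big),\qquad
\frac{|\log\e|-s}{|\log\e|-s_*}=1-\frac{1-\nu}{1+\nu}\eta\sigma+o(\eta).$$
We insert these and use \eqref{star}, \eqref{gammas}, \eqref{scal} and $bg'\sim2(k+1)s_*$. This yields \eqref{Tp} and \eqref{Tm}.

(c) By \eqref{Tp},
\begin{equation}\label{Tsmall}
g'\Theta_+=O(k\eta L)=o(\ell).
\end{equation}
Consider first $r\le r_-$. By the maximum principle $\ml G\le\log r_-+|\log\e|+C$. Then \eqref{Uexp}, \eqref{local} and \eqref{chi} give
$$g'(u-b)=g'\beta_-(\ml G-|\log\e|+s)+o(\ell)\le-(2-2\nu+o(1))\ell<0.$$
Hence $|f(u)|\le Cf(b)=Cr_-^{-2}e^{-2\ell/k}k^2/g'$, which is enough because $\ell/k=L^{9/10-o(1)}$.

In the remaining region, $t=-\log r$ ranges in $[L^{1/4},s-\ell/k]$. There \eqref{ansatz} and (a) give
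$$u\le\bar u(t):=q+\beta_+t+C\bar\beta.$$
For a large fixed $t_1$, the function $\tilde g=g(\max\{\cdot,t_1\})$ is convex and nondecreasing on $\R$, and $|f|\le Ce^{\tilde g}$. Thus $r^2|f(u)|\le Ce^{W(t)}$, where $W(t)=\tilde g(\bar u(t))-2t$ is convex. At $t=L^{1/4}$ the value $\bar u$ is bounded by \eqref{beta}, so $W\le C-2L^{1/4}$. At $t=s-\ell/k$, the definition of $A$ and \eqref{Tsmall} give
$$g'(\bar u-b)=-(2+2/k+o(1))\ell.$$
In particular $u\le b$ in the whole region. By \eqref{taylor} and $2s=g(b)+O(\log L)$, at this endpoint $W=-(2+o(1))\ell$. By convexity $W\le-L^{1/4}$ on the whole interval.
\end{proof}

We now write the equations for the remainders. Let $\ml L_a=\Delta+e^{w_a}$ on $\ml C$, and let $\ml O=\Om_\e\setminus\bigcup_i\Sigma_i$. Define
\begin{align*}
h&=e^{w_a}(1+w-w_a)-\mathbf 1_{\{|\tau|\le\ell\}}\,e^{w+\omega+E_b(w+\omega-2\tau/k)}-\eta\ml L_a(d_+Y_++d_-Y_-)\qquad\text{on }\ml C,\\
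\bar\beta\ml R&=\mathbf 1_{\ml O}f(u)-f(u_0)-V\Big(\sum_i\beta_{+,i}\Gamma_i+\bar\beta\varphi\Big)+\sum_i\big(2\nabla\zeta_i\cdot\nabla\Upsilon_i+\Upsilon_i\Delta\zeta_i\big)\qquad\text{on }\Om.
\end{align*}
If $\Theta_+=0$, then \eqref{sdef} and \eqref{local} show that $\ml L_a\psi=h$ is equivalent to $-\Delta_xU=\mathbf 1_\Sigma f(u)$ in $\R^2\setminus\{\xi\}$. Consequently $u$ solves $-\Delta u=f(u)$ in $\Om_\e$ and vanishes on $\partial\Om_\e$ as soon as
\begin{equation}\label{system}
\varphi=\ml M^{-1}\ml R,\qquad\text{and}\qquad\ml L_a\psi=h,\quad\Theta_+=\Theta_-=0\quad\text{at every hole}.
\end{equation}
We measure $h$ in the norm $\|h\|_*=\sup_{\ml C}e^{|\tau|}|h|$, and set $\kappa=(1-1/p)/g(b_*)$. Note that
\begin{equation}\label{kappa}
\frac\kappa\eta\to\hat\kappa:=\frac{\gamma_2}{2(1+\nu)}.
\end{equation}

\begin{lemma}\label{errors}
Uniformly for $\Psi\in\ml X$,
\begin{equation}\label{hexp}
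\Big\|h+\frac\kappa2e^{w_a}\Big(w_a-\frac{2\tau}k\Big)^2+\eta\ml L_a(d_+Y_++d_-Y_-)\Big\|_*=o(\eta).
\end{equation}
In particular $\|h\|_*=O(\eta)$. Moreover $\ml R=\ml R'+\ml R''$, with
\begin{equation}\label{Rexp}
\|\ml R'\|_{L^2(\Om)}=o(1),\qquad\sup_{x\in\Om}\int_\Om G(x,x')|\ml R''(x')|\,dx'\le L^{-6}.
\end{equation}
\end{lemma}

\begin{proof}
We have $e^{w_a}\le Ce^{-2|\tau|}$ and $|w-w_a|\le C\tilde\eta(1+|\tau|)$. For $|\tau|>\ell$ the function in \eqref{hexp} is therefore $O(e^{-\ell/2}e^{-|\tau|})$. For $|\tau|\le\ell$, \eqref{taylor} gives
$$E:=E_b(w+\omega-2\tau/k)=\frac\kappa2\Big(w_a-\frac{2\tau}k\Big)^2+o(\kappa)(1+\tau^2).$$
Thus $v=w-w_a+\omega+E$ satisfies both $|v|\le C\tilde\eta(1+\tau^2)$ and $|v|=o(1)(1+|\tau|)$. It follows that
$$e^{w_a}|e^v-1-v|\le C\tilde\eta^2e^{-|\tau|}.$$
Since $\tilde\eta^2$ and $\omega$ are $o(\eta)$, \eqref{hexp} is proved.

Let $\ml R''$ be $f(u)/\bar\beta$ on $\ml O\cap\bigcup_iB(\xi_i,\rho)$ and zero elsewhere. By rearrangement,
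$$\int_{B(\xi,\rho)}G(x,x')(|x'-\xi|+r_-)^{-2}dx'\le C|\log r_-|^2=O(L^2).$$
The bound on $\ml R''$ then follows from Lemma \ref{expan}(c) and \eqref{beta}. In $B(\xi,\rho)$ we have $|\ml R'|\le C(L+|\log r|)$, which tends to zero in $L^2$. Outside these balls, Lemma \ref{expan}(a) gives
$$u-u_0=\sum_i\beta_{+,i}\Gamma_i+\bar\beta\varphi+o(\bar\beta)=O(L^{-1/4}).$$
As $f'$ is uniformly continuous on bounded sets, $|\ml R'|\le o(1)(1+\sum_i|\log|x-\xi_i||)$ there.
\end{proof}

\section{The nonlinear problem and proof of the main results}\label{sec3}

\noindent For a function $h$ on $\ml C$ we write $\av h=\frac1{2\pi k}\int_{\ml C}h\,d\tau d\theta$. The functions
$$Z_0=-\tfrac12\partial_\tau w_a,\qquad Z_1=-\tfrac12\partial_{a_1}w_a,\qquad Z_2=-\tfrac12\partial_{a_2}w_a$$
are bounded solutions of $\ml L_aZ=0$. The last two are defined on $\ml C$ only when $k$ is an integer. The next result is proved in Section \ref{sec4}.

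\begin{proposition}\label{linear}
Let $R>0$ and $k>1$. If $k\in\Z$, let $|a|\le R$, $J=\{0,1,2\}$ and $\Lambda=k^3$. Otherwise let $a=0$, $J=\{0\}$ and $\Lambda=k^3/\dist(k,\Z)$. For every $h$ with $\|h\|_*<\infty$ there are a unique bounded function $\psi=T_ah$ and unique constants $c_j$ such that
\begin{equation}\label{proj}
\ml L_a\psi=h-\sum_{j\in J}c_je^{w_a}Z_j\quad\text{in }\ml C,\qquad\av{e^{w_a}Z_j\psi}=0\quad\text{for }j\in J.
\end{equation}
All $c_j$ vanish if and only if $\av{hZ_j}=0$ for all $j\in J$. Moreover
$$\|T_ah\|_{C^1(\ml C)}\le C\Lambda\|h\|_*,$$
where $C$ depends only on $R$. For fixed $k$, the map $(a,h)\mapsto T_ah\in C_b^1(\ml C)$ is continuous and sends bounded sets to relatively compact sets.
\end{proposition}

We define
$$\ml T(\Psi,\Pi)=(T_{a_1}h_1,\dots,T_{a_m}h_m,\hat\varphi),\qquad\hat\varphi=\ml M^{-1}\ml R,$$
where the subscripts now label the holes.

\begin{lemma}\label{self}
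For large $L$, the map $\ml T$ is continuous and has relatively compact range contained in $\ml X$. Moreover $\|\hat\varphi\|_\infty=o(1)$ uniformly.
\end{lemma}

\begin{proof}
We have $\|T_ah\|_{C^1}\le C\Lambda\eta$. The quotient $\Lambda\eta/\tilde\eta=\Lambda\eta^{1/2}L^{1/10}$ is at most $L^{-1/8+1/10+o(1)}$ in case (R), and at most $L^{1/4-1/2+1/10+o(1)}$ in case (N). So $\|T_ah\|_{C^1}\le\tilde\eta$.

Let $v=\int G(\cdot,x')\ml R''(x')\,dx'$. Then $\hat\varphi=v+\ml M^{-1}(\ml R'+Vv)$. By \eqref{Minv} and \eqref{Rexp}, $\|\hat\varphi\|_\infty=o(1)$, and in $B(\xi,\rho)$ we have $|\hat\varphi-\hat\varphi(\xi)|\le2L^{-6}+C\rho^{1/2}\le L^{-5}$.

For fixed holes, $h$ and $\ml R$ are bounded and continuous functions of $(\Psi,\Pi)$ in the norms $\|\cdot\|_*$ and $L^2$, respectively. Continuity and compactness follow from Proposition \ref{linear} and the compact embedding $H^2(\Om)\subset C(\overline\Om)$.
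\end{proof}

The remaining conditions in \eqref{system} are finite in number. At each hole, let $\ml F_+$ be the left-hand side of \eqref{Tp} with $\varphi$ replaced by $\hat\varphi$, and let $\ml F_-$ be the left-hand side of \eqref{Tm}. For $j\in J$ let $\ml F_j=\av{hZ_j}/\eta$. Together these form a continuous map $\ml F(\Psi,\Pi)$ with as many components as $\Pi$. If $\Psi=\ml T(\Psi,\Pi)$ and $\ml F(\Psi,\Pi)=0$, then \eqref{system} holds.

To compute the limit of $\ml F$ we introduce
$$I=\av{w_ae^{w_a}},\qquad\Phi=\av{(w_a^2-2w_a+4\nu^2\tau^2)e^{w_a}}.$$
By periodicity these quantities do not depend on $k$. They are smooth radial functions of $a$, and we also regard them as functions of $y$.

\begin{lemma}\label{reduced}
We have $I(y)=I(0)+8y$ and $\Phi(y)\ge16y^2-C(1+y)$ for all $y\ge0$. Uniformly for $\Psi\in\ml X$, we have $\ml F_\pm\to\ml E_\pm$ and $\ml F_j\to\ml E_j$, where
$$\ml E_0=2(d_+-d_-)+\hat\kappa\nu(I-4),\qquad(\ml E_1,\ml E_2)=2(d_++d_-)e^{-2y}a+\frac{\hat\kappa}4\nabla_a\Phi.$$
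\end{lemma}

\begin{proof}
The limits of $\ml F_\pm$ follow from Lemmas \ref{expan}(b) and \ref{self}. Next, $Z_0(\pm\infty)=\pm1$, and $Z_j(\pm\infty)=\partial_{a_j}y=e^{-2y}a_j$ for $j=1,2$. The gradients of these functions are $O(e^{-|\tau|})$. Green's formula gives
\begin{equation}\label{green}
\av{e^{w_a}}=4,\qquad\av{Z_j\ml L_aY_\pm}=-2Z_j(\pm\infty),\qquad\av{Z_j\ml L_aw_a}=-2Z_j(+\infty)-2Z_j(-\infty).
\end{equation}
Let $j=1,2$. Differentiating the first identity gives $\av{e^{w_a}Z_j}=0$. Since $\ml L_aw_a=(w_a-1)e^{w_a}$, we get
$$\partial_{a_j}I=-2\av{(w_a+1)e^{w_a}Z_j}=-2\av{Z_j\ml L_aw_a}=8\,\partial_{a_j}y.$$
This proves the formula for $I$. The Cauchy--Schwarz inequality gives $\av{w_a^2e^{w_a}}\ge I^2/4$, and the bound on $\Phi$ follows.

By \eqref{hexp} and \eqref{green}, for every $j\in J$,
$$\av{hZ_j}=2\eta\big(d_+Z_j(+\infty)+d_-Z_j(-\infty)\big)-\frac\kappa2\Big\langle e^{w_a}\Big(w_a-\frac{2\tau}k\Big)^2Z_j\Big\rangle+o(\eta).$$
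The functions $w_a$, $Z_1$, $Z_2$ are even in $\tau$, and $Z_0$ is odd. For $j=0$ the last average therefore equals
$$\frac2k\big\langle\tau\,\partial_\tau\big((w_a-1)e^{w_a}\big)\big\rangle=-\frac2k(I-4).$$
For $j=1,2$ it equals
$$-\frac12\partial_{a_j}\Big\langle\Big(w_a^2-2w_a+2+\frac{4\tau^2}{k^2}\Big)e^{w_a}\Big\rangle=-\frac12\partial_{a_j}\Phi+o(1).$$
We conclude by \eqref{kappa}.
\end{proof}

Let $\ml E(\Pi)$ be the limit map. It is a product over the holes and does not depend on $L$.

\begin{lemma}\label{degree}
There is a bounded open set $\ml D$ of parameters such that $\ml E\ne0$ on $\partial\ml D$ and $\deg(\ml E,\ml D,0)=\pm1$.
\end{lemma}

\begin{proof}
It suffices to treat one hole. For each $a$, the map $(\sigma,d_+,d_-)\mapsto z=(\ml E_+,\ml E_-,\ml E_0)$ is affine, and its linear part is invertible and independent of $a$. This settles case (N).

In case (R) we use $(z,a)$ as coordinates and write $\ml E=(z,P(z,a))$. When $z=0$,
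$$d_+=\gamma_0-\gamma_2\nu y,\qquad d_-=d_++\tfrac12\hat\kappa\nu(I-4).$$
Hence for $a\ne0$ we have $P(0,a)=\Xi(y)e^{-2y}a$, where
$$\Xi(y)=4\gamma_0-4\gamma_2\nu y+\hat\kappa\nu(I(y)-4)+\tfrac14\hat\kappa\,\Phi'(y).$$
We claim that $\Xi$ does not vanish identically. If $\gamma_2=0$, then $\Xi=4(1+\nu)\gamma_1\ne0$ by \eqref{gammas} and \eqref{gamma0}. If $\gamma_2>0$, then Lemma \ref{reduced} and \eqref{kappa} give, as $Y\to+\infty$,
$$\int_1^Y\Xi\,dy\ge\big(-2\gamma_2\nu+4\hat\kappa\nu+4\hat\kappa\big)Y^2-CY=2\gamma_2(1-\nu)Y^2-CY.$$
The right-hand side tends to $+\infty$ because $\nu<1$, that is, because $p>2$. The claim follows.

Choose $R>0$ with $\Xi\ne0$ on $|a|=R$, and let $\ml D=\{|z|<1,\ |a|<R\}$. The homotopy $(z,P(tz,a))$, $0\le t\le1$, has no zero on $\partial\ml D$. On the circle $|a|=R$ the map $P(0,\cdot)$ is a nonzero constant multiple of the identity of $\R^2$. Its degree is $1$, whatever the sign of the constant.
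\end{proof}

\begin{proposition}\label{exist}
For large $L$ there are $\Psi\in\ml X$ and $\Pi\in\ml D$ satisfying \eqref{system}.
\end{proposition}

\begin{proof}
We apply the previous estimates with $\Pi\in\overline{\ml D}$. Let $\mathsf r$ be a continuous retraction of the ambient Banach space onto the closed convex set $\ml X$, which exists by \cite{Du}. Let $B$ be an open ball centered at $0$ that contains $\ml X$. For $0\le t\le1$ consider
$$(\Psi,\Pi)\mapsto\Big(\Psi-t\,\ml T(\mathsf r\Psi,\Pi),\ t\,\ml F(\mathsf r\Psi,\Pi)+(1-t)\ml E(\Pi)\Big).$$
This is a homotopy of compact perturbations of the identity on $\overline{B\times\ml D}$. If the first component vanishes, then $\Psi\in\ml X$, by Lemma \ref{self} and $0\in\ml X$. For large $L$ the second component does not vanish when $\Pi\in\partial\ml D$, by Lemmas \ref{reduced} and \ref{degree}. So there is no zero on the boundary, and the Leray--Schauder degree at $t=1$ equals $\deg(\ml E,\ml D,0)\ne0$. A zero at $t=1$ has $\Psi\in\ml X$ and solves \eqref{system}.
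\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $u_\e$ be the function \eqref{ansatz} given by Proposition \ref{exist}. It is continuous on $\overline{\Om_\e}$, vanishes on the boundary and solves $-\Delta u_\e=f(u_\e)$, so it is a classical solution.

For $t\le0$ we have $f(t)\ge\max\{f'(0),0\}\,t$, and $\max\{f'(0),0\}<\lambda_1(\Om)\le\lambda_1(\Om_\e)$. Testing the equation with the negative part of $u_\e$ gives $u_\e\ge0$. On bounded subsets of $[0,\infty)$ we have $f(t)\ge-Ct$. Since $u_\e\not\equiv0$, the strong maximum principle gives $u_\e>0$.

Away from the points $\xi_i$ we have $u_\e-u_0=O(\bar\beta)$, and $u_\e$ is bounded for $\rho\le r\le r_0$. In the core, $g'(u_\e-b)=w-2\tau/k+o(1)$. This quantity is bounded above because $\nu<1$, and it is bounded at $\tau=0$. By Lemma \ref{expan}(c), the supremum of $u_\e$ in $B(\xi,r_0)\setminus K$ is therefore $b+O(1/g')$. Now \eqref{rate} follows from \eqref{taylor} and \eqref{sizes}.
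\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
For $\ml I\subset\{1,\dots,m\}$ let $\Om^{\ml I}=\Om\setminus\bigcup_{j\notin\ml I}K_j$. We first choose a solution $u_0^{\ml I}$ in this domain. In case (i) we take $u_0^{\ml I}=0$.

In case (ii) we rename $\lambda f$ as $f$, and let $u_0$ be the minimal solution in $\Om$. It is strictly stable, that is, $-\Delta-f'(u_0)$ has a positive first eigenvalue (see \cite{CR}). By convexity this implies \eqref{f1}. Since $0$ is a subsolution and $u_0$ a supersolution in $\Om^{\ml I}$, there is a solution $0<u_0^{\ml I}\le u_0$ in $\Om^{\ml I}$. It satisfies $f'(u_0^{\ml I})\le f'(u_0)$.

In both cases the first eigenvalue of $-\Delta-f'(u_0^{\ml I})$ in $\Om^{\ml I}$ is bounded below by a positive constant independent of the holes. So the requirements at the beginning of Section \ref{sec2} hold for $\Om^{\ml I}$, $u_0^{\ml I}$ and the points $\xi_i$, $i\in\ml I$. For $\ml I\ne\emptyset$ we obtain a solution in $\Om_\e$ which blows up at $\xi_i$ for $i\in\ml I$ and stays bounded near the other points. These $2^m-1$ solutions are distinct for small holes. In case (ii), $u_0^\emptyset$ is one more.
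\end{proof}

\section{The linear theory}\label{sec4}

\noindent For a fixed bubble, the bounded kernel of the linearized operator is described in \cite{DEM}. We need a quantitative version that allows $k\to+\infty$. The proof uses the linearized Schwarzian derivative and the representation of a surface by its support function, as in Montiel and Ros \cite{MR}.

\begin{proof}[\bf Proof of Proposition \ref{linear}]
In this section we write $w=w_a$, $D=D_a$ and $z=\tau+i\theta$, and constants depend only on $R$. After a translation in $\theta$ we may assume $a=(|a|,0)$. We have $e^w\le Ce^{-2|\tau|}$ and $|\nabla w|\le C$.

The map $z\mapsto e^{z/k}$ identifies $\ml C$ conformally with the sphere minus two points. A right-hand side with $\|h\|_*<\infty$ becomes $O(\varrho^{k-2})$ at distance $\varrho$ from these points. Since $k>1$, it belongs to $L^{q'}(S^2)$ for some $q'>2$. Hence a bounded solution of $\ml L_a\psi=h$ extends to a function in $W^{2,q'}(S^2)\subset C^1(S^2)$. In particular it has limits at both ends, its gradient on $\ml C$ decays exponentially, and $\nabla^2\psi\in L^2(\ml C)$.

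The main step is the following estimate. If $\psi$ is real and bounded, $\ml L_a\psi=h$ and $\|h\|_*\le1$, then
\begin{equation}\label{key}
\|\psi-Z\|_\infty\le C\Lambda\qquad\text{for some }Z\in\operatorname{span}\{Z_j:j\in J\}.
\end{equation}

\begin{claim}\label{c1}
The function $Q=\psi_{zz}-w_z\psi_z$ satisfies $\|Q\|_{L^2(\ml C)}\le Ck^{3/2}$.
\end{claim}

\begin{proof}
We know that $Q\in L^2(\ml C)$. From $4\psi_{z\bar z}=h-e^w\psi$ and $4w_{z\bar z}=-e^w$ we get
$$4Q_{\bar z}=h_z-w_zh$$
in the sense of distributions. We take the Fourier transform in $\tau$ and the Fourier series in $\theta$. The symbols of $\partial_z$ and $\partial_{\bar z}$ have the same modulus, and this modulus is at least $1/(2k)$ on every nonzero mode in $\theta$. So the nonzero modes of $Q$ have $L^2$ norm at most $Ck\|h\|_{L^2(\ml C)}\le Ck^{3/2}$.

Let $[\,\cdot\,]$ denote the mean in $\theta$. Then $([Q]-\frac14[h])'=-\frac12[w_zh]$. The function $[Q]-\frac14[h]$ is square integrable and has an integrable derivative, so it vanishes at both ends. Integrating from the nearer end gives $|[Q]|\le Ce^{-|\tau|}$.
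\end{proof}

Fix $T\ge1$, depending only on $R$, such that $e^w\le\frac14e^{T-|\tau|}$ for $|\tau|\ge T$.

\begin{claim}\label{c2}
There is $Z\in\operatorname{span}\{Z_j:j\in J\}$ such that $|\psi-Z|\le C\Lambda$ for $|\tau|\le T$.
\end{claim}

\begin{proof}
We lift all functions to the plane. A direct computation shows that
$$N=\frac1D\big(\sinh\tau,\ e^y\cos\theta-|a|\cosh\tau,\ \sin\theta\big)=\big(e^{-y}Z_0,\,-e^yZ_1,\,-Z_2\big)$$
takes values in the unit sphere and induces the metric $\mathfrak g=D^{-2}|dz|^2=\frac12e^w|dz|^2$. Set
$$X=\psi N+D^2(\psi_\tau N_\tau+\psi_\theta N_\theta),$$
so that $\psi=X\cdot N$. The second term is the spherical gradient of $\psi$. By the Gauss formula for the sphere, $dX$ is the composition of $dN$ with the endomorphism associated to the tensor $\nabla^2_{\mathfrak g}\psi+\psi\mathfrak g$. The $(z,z)$ component of this tensor is $Q$, and its $(z,\bar z)$ component is $h/4$. Therefore
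$$|\nabla X|\le CD(|Q|+|h|).$$
On the rectangle $\ml S=(-T-1,T+1)\times(0,4\pi k)$, Claim \ref{c1} gives $\|\nabla X\|_{L^2(\ml S)}\le Ck^{3/2}$. By Poincar\'e's inequality there is a constant vector $v=(v_0,v_1,v_2)$ with $\|X-v\|_{L^2(\ml S)}\le Ck^{5/2}$. Hence
\begin{equation}\label{poin}
\|\psi-v\cdot N\|_{L^2(\ml S)}\le Ck^{5/2}.
\end{equation}

If $k\in\Z$ we take $Z=v\cdot N$. Otherwise $a=0$, and $v\cdot N=v_0Z_0+(v_1\cos\theta+v_2\sin\theta)/\cosh\tau$. Since $\psi$ has period $2\pi k$, we can compare \eqref{poin} on the two halves of $\ml S$. This gives
$$|(v_1,v_2)|\,|e^{2\pi ik}-1|\,k^{1/2}\le Ck^{5/2},$$
and we take $Z=v_0Z_0$. In both cases $\|\psi-Z\|_{L^2(\ml S)}\le C\Lambda$. Interior estimates for $\ml L_a(\psi-Z)=h$ prove the claim.
\end{proof}

\begin{claim}\label{c3}
Estimate \eqref{key} holds.
\end{claim}

\begin{proof}
On $\{|\tau|\ge T\}$ the function $B=2-e^{T-|\tau|}$ satisfies $1\le B\le2$ and $\ml L_aB\le-\frac12e^{T-|\tau|}$. On the sphere this region consists of two discs, and $B$ is a positive strict supersolution of class $W^{2,q'}$ on them. So $\ml L_a$ satisfies the maximum principle there. By Claim \ref{c2} and comparison, $|\psi-Z|\le C\Lambda B$.
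\end{proof}

Suppose that $\psi$ is bounded and $\ml L_a\psi=0$. Applying \eqref{key} to large multiples of $\psi$ shows that $\psi$ lies in the span of the $Z_j$, $j\in J$. So this span is the kernel of the self-adjoint elliptic operator defined by $\ml L_a$ on $S^2$.

The Gram matrix $(\av{e^wZ_iZ_j})_{i,j\in J}$ is positive definite, continuous in $a$ and independent of $k$. It determines unique constants $c_j$ for which the right-hand side of \eqref{proj} is orthogonal to the kernel. They satisfy $|c_j|\le C\|h\|_*$, and they vanish exactly when all $\av{hZ_j}$ do. The Fredholm alternative now gives a unique solution of \eqref{proj}.

For this solution, \eqref{key} gives $\|\psi-Z\|_\infty\le C\Lambda\|h\|_*$. The orthogonality conditions then bound the coefficients of $Z$ by $C\Lambda\|h\|_*$. This bounds $\|\psi\|_\infty$, and interior estimates bound $\nabla\psi$.

Finally, for fixed $k$, problem \eqref{proj} defines an isomorphism from $W^{2,q'}(S^2)\times\R^J$ onto $L^{q'}(S^2)\times\R^J$ that depends continuously on $a$. The embedding $W^{2,q'}(S^2)\subset C_b^1(\ml C)$ is compact, and the last assertion follows.
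\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} Adimurthi, \emph{Existence of positive solutions of the semilinear Dirichlet problem with critical growth for the $n$-Laplacian}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 17 (1990), 393--413.

\bibitem{AP} F. V. Atkinson, L. A. Peletier, \emph{Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$}, Arch. Rational Mech. Anal. 96 (1986), 147--165.

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{CLPZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, \emph{Uniform parameter bounds for weighted exponential equations on simply connected domains}, arXiv:2610.37177.

\bibitem{Co} J.-M. Coron, \emph{Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I Math. 299 (1984), 209--212.

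\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. 58 (1975), 207--218.

\bibitem{FMR} D. G. de Figueiredo, O. H. Miyagaki, B. Ruf, \emph{Elliptic equations in $\R^2$ with nonlinearities in the critical growth range}, Calc. Var. Partial Differential Equations 3 (1995), 139--153.

\bibitem{DEM} M. del Pino, P. Esposito, M. Musso, \emph{Nondegeneracy of entire solutions of a singular Liouville equation}, Proc. Amer. Math. Soc. 140 (2012), 581--588.

\bibitem{DGM} M. del Pino, I. Guerra, M. Musso, \emph{A supercritical problem in dimension two}, arXiv:2609.22413.

\bibitem{DW} M. del Pino, J. Wei, \emph{Supercritical elliptic problems in domains with small holes}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 507--520.

\bibitem{Du} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. 1 (1951), 353--367.

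\bibitem{EFP} P. Esposito, P. Figueroa, A. Pistoia, \emph{On the mean field equation with variable intensities on pierced domains}, Nonlinear Anal. 190 (2020), 111597.

\bibitem{KK} H. Kikuchi, K. Kumagai, \emph{Singular solutions and bifurcation diagram of semilinear elliptic equations with general nonlinearity in two dimensions}, arXiv:2511.08961.

\bibitem{Ku} K. Kumagai, \emph{Bifurcation diagrams of semilinear elliptic equations for supercritical nonlinearities in two dimensions}, arXiv:2404.04019.

\bibitem{LRS} T. Lamm, F. Robert, M. Struwe, \emph{The heat flow with a critical exponential nonlinearity}, J. Funct. Anal. 257 (2009), 2951--2998.

\bibitem{MMT} A. Malchiodi, L. Martinazzi, P.-D. Thizy, \emph{Critical points of arbitrary energy for the Trudinger--Moser functional in planar domains}, Adv. Math. 442 (2024), 109548.

\bibitem{MM} J. B. McLeod, K. B. McLeod, \emph{The critical Sobolev exponent in two dimensions}, Proc. Roy. Soc. Edinburgh Sect. A 109 (1988), 1--15.

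\bibitem{MR} S. Montiel, A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math. 1481, Springer, 1991, 147--174.

\bibitem{N1} D. Naimen, \emph{Concentration and oscillation analysis of positive solutions to semilinear elliptic equations with exponential growth in a disc}, arXiv:2404.01634.

\bibitem{N2} D. Naimen, \emph{Infinite concentration and oscillation estimates for supercritical semilinear elliptic equations in discs. II}, arXiv:2507.01488.

\bibitem{OP} M. Ould Ahmedou, A. Pistoia, \emph{On the supercritical mean field equation on pierced domains}, Proc. Amer. Math. Soc. 143 (2015), 3969--3984.

\bibitem{Pa} D. Passaseo, \emph{Nonexistence results for elliptic problems with supercritical nonlinearity in nontrivial domains}, J. Funct. Anal. 114 (1993), 97--105.

\bibitem{PT} J. Prajapat, G. Tarantello, \emph{On a class of elliptic problems in $\R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 967--985.

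\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{St} M. Struwe, \emph{Positive solutions of critical semilinear elliptic equations on non-contractible planar domains}, J. Eur. Math. Soc. 2 (2000), 329--388.

\bibitem{Stu} J. T. Stuart, \emph{On finite amplitude oscillations in laminar mixing layers}, J. Fluid Mech. 29 (1967), 417--440.

\end{thebibliography}
\end{document}
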